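\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Recognizing Lebesgue spaces without computing the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brown, McNicholl, and Melnikov that the
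index set of the Lebesgue spaces is $\Pi^0_3$. The proof lowers the bound to
$d$-$\Sigma^0_2$, which is optimal.
\end{abstract}
\maketitle

\section{Introduction}

This paper draws on two lines of research. One measures the difficulty of
recognizing a class of structures by the complexity of its \emph{index set}, the
set of programs that describe members of the class \cite{GK}. The other
characterizes classical Banach spaces by their finite-dimensional subspaces. We
use the second to simplify the work of Brown, McNicholl, and Melnikov \cite{BMM}
on the first. The class in question is that of the \emph{Lebesgue spaces}, the
Banach spaces isometrically isomorphic to $L^p(\mu)$ for some measure $\mu$ and
some $p\in[1,\infty)$.

\subsection{Index sets of Lebesgue spaces}

The principal theorem of \cite{BMM} says that the index set of this class is
$\Pi^0_3$. The proof runs an algorithm from \cite{CMS} that tries to build a tree
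of vectors called a disintegration, and it develops a formal language for
checking the output. The algorithm needs the exponent $p$, which is recovered in
the limit from Hanner's formula for the modulus of convexity. Whether $\Pi^0_3$
is optimal was left open.

Later work showed that the exponent really is hard to obtain. McNicholl \cite{McN}
proved that it cannot be computed uniformly from an index, and Xie and Zhao
\cite{XZ} found computable presentations of $L^p[0,1]$ with $p$ incomputable.

\subsection{Local descriptions of $L^p$ spaces}

For fixed $p$, Lindenstrauss and Pe{\l}czy\'nski \cite{LP} showed that a
separable space is an $L^p$ space exactly when it can be approximated from within
by almost isometric copies of the spaces $\ell^p_n$. C\'uth, Dole\v{z}al, Doucha,
and Kurka \cite{CDDK2} showed that this condition is $G_\delta$. Raynaud
\cite{Ray} obtained characterizations of the same kind for other Banach lattices
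by comparing two embeddings of a lattice into its ultrapower. We assume none of
these results, but our proof of Theorem~\ref{thm:charts} is an adaptation of
Raynaud's argument.

\subsection{The results}

Our main point is that the exponent need not be found. We let each
finite-dimensional approximation have its own exponent, and we impose no relation
between different approximations. By compactness, the exponents accumulate in
$[1,\infty]$. A finite accumulation point $p$ makes the space an $L^p$ space, and
a single test on two or three vectors deals with the point $\infty$.

Recall that a set is $d$-$\Sigma^0_2$ if it is the intersection of a $\Sigma^0_2$
set and a $\Pi^0_2$ set.

\begin{maintheorem}\label{main:all}
The index set of the Lebesgue spaces is $d$-$\Sigma^0_2$. In particular, it is
$\Pi^0_3$.
\end{maintheorem}

Beyond basic analysis, the only result the proof takes for granted is Kakutani's
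representation theorem for Banach lattices. Since $d$-$\Sigma^0_2$ sets are
$\Delta^0_3$, the bound in \cite{BMM} is not optimal. Proposition~\ref{prop:sharp}
shows that the new bound is.

The same tools give short proofs of the other two main theorems of \cite{BMM}.

\begin{maintheorem}\label{main:fixed}
For each computable $p\geq 1$, the index set of the $L^p$ spaces is
$\Pi^0_2$-complete.
\end{maintheorem}

\begin{maintheorem}\label{main:isom}
For each computable $p\geq 1$ with $p\neq 2$, the pairs of indices of
isometrically isomorphic $L^p$ spaces form a co-$3$-$\Sigma^0_3$-complete set.
\end{maintheorem}

As in \cite{BMM}, the results hold for real and complex scalars, and for names of
arbitrary presentations as well as for indices. Sections~\ref{sec:back}
and~\ref{sec:prelim} contain the common tools. Sections~\ref{sec:fixed},
\ref{sec:all}, and~\ref{sec:isom} are independent of one another.

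\section{Background}\label{sec:back}

\subsection{Functional analysis}

The scalar field $\F$ is $\R$ or $\C$. An \emph{$L^p$ space} is a Banach space
isometrically isomorphic to some $L^p(\mu)$, where $1\leq p<\infty$. We write
$\ell^p_n$ for $\F^n$ with the $p$-norm, and we allow $n=0$. Isometries are
linear but need not be onto. Two functions are \emph{disjoint} if their product
vanishes almost everywhere.

\begin{theorem}[Kakutani, Bohnenblust; see {\cite[Theorem 1.b.2]{LT}}]
\label{thm:kakutani}
Let $1\leq p<\infty$. A real Banach lattice in which
$\norm{x+y}^p=\norm{x}^p+\norm{y}^p$ whenever $x\wedge y=0$ is isometrically
lattice isomorphic to some $L^p(\mu)$.
\end{theorem}

We also need two standard lemmas, whose proofs we include.

\begin{lemma}[Lamperti \cite{Lam}]\label{lm:lamperti}
Let $p\neq 2$. Then $f,g\in L^p(\mu)$ are disjoint if and only if
\[
D(f,g):=\norm{f+g}^p+\norm{f-g}^p-2\norm{f}^p-2\norm{g}^p
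\]
is zero. Hence isometries $L^p(\mu)\to L^p(\nu)$ preserve disjointness.
\end{lemma}

\begin{proof}
For $p>2$ and scalars $a,b$, the parallelogram law and the convexity of $t^{p/2}$
give
\[
|a+b|^p+|a-b|^p\geq 2(|a|^2+|b|^2)^{p/2}\geq 2|a|^p+2|b|^p,
\]
with equality throughout exactly when $ab=0$. For $p<2$ the same holds with both
inequalities reversed. Now integrate.
\end{proof}

Fix a free ultrafilter $\U$ on $\N$. The \emph{ultraproduct} of Banach spaces
$E_k$ is the Banach space of bounded sequences $(x_k)$, $x_k\in E_k$, under the
seminorm $\lim_\U\norm{x_k}$, with null sequences factored out. We write $[x_k]$
for the class of $(x_k)$. If every $E_k$ is $E$, this is the \emph{ultrapower}
$E^\U$. For a constant exponent, the next lemma goes back to \cite{DK}.

\begin{lemma}\label{lm:ultra}
If $p_k\to p<\infty$, then the ultraproduct of spaces $L^{p_k}(\mu_k)$ can be
identified isometrically with some $L^p(\mu)$, in such a way that moduli and
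lattice operations are computed term by term.
\end{lemma}

\begin{proof}
In the real case, the termwise operations make the ultraproduct a Banach lattice.
If $[x_k]\wedge[y_k]=0$, then subtracting $x_k\wedge y_k$ from $x_k$ and $y_k$
makes them disjoint without changing their classes. Then
$\norm{x_k+y_k}^{p_k}=\norm{x_k}^{p_k}+\norm{y_k}^{p_k}$. Take limits and apply
Theorem~\ref{thm:kakutani}.

In the complex case, apply this to the real parts and complexify. For real $f,g$,
the lattice expression $\max_{j<N}(f\cos\frac{2\pi j}{N}+g\sin\frac{2\pi j}{N})$
lies between $\cos(\pi/N)|f+ig|$ and $|f+ig|$. Letting $N\to\infty$ shows that
the identification preserves moduli, and hence norms.
\end{proof}

\subsection{Computable analysis}

We follow the conventions of \cite{BMM}. A \emph{presentation} of a Banach space
$X$ is a sequence $(v_j)$ with dense span. Its \emph{rational vectors} are the
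formal linear combinations of the $v_j$ over $\F\cap\Q(i)$. An \emph{index} of
the presentation is a program that, given a rational vector $u$ and $k\in\N$,
returns a rational $q$ with $|q-\norm{u}|<2^{-k}$. The \emph{diagram} is the set
of pairs $(u,I)$ where $I$ is a rational open interval containing $\norm{u}$, and
a \emph{name} is an enumeration of the diagram. Below, \emph{code} may be read
throughout as ``index'' or throughout as ``name''. Either kind of code lets us
enumerate the diagram.

\emph{Being a code is a $\Pi^0_2$ property.} Indeed, a candidate attaches open
intervals to each formal vector $u$, and it is a code exactly when the following
hold.
\begin{enumerate}
\item The program is total or, in the case of names, every rational interval that
includes an attached interval is attached.
\item Arbitrarily short intervals are attached to $u$, and the intersection of
any two attached intervals includes the closure of an attached interval. Thus
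they have a unique common point $N(u)$.
\item No finite set of attached intervals refutes $N(u+w)\leq N(u)+N(w)$ or
$N(\alpha u)=|\alpha|N(u)$.
\end{enumerate}

For lower bounds we may \emph{stall} a code by a $\Pi^0_2$ statement
$\forall k\,\exists l\,R(k,l)$. This means withholding the answers of precision
$2^{-k}$ until witnesses for $0,\ldots,k$ have been found. A name instead
withholds its entry number $k+1$ and repeats the previous entry while waiting.
The result codes the same presentation if the statement is true, and is not a
code otherwise.

\section{Preliminaries}\label{sec:prelim}

From now on, $X$ is a Banach space with a presentation $(v_j)$.

\subsection{Charts}

The \emph{error} of a linear map $T$ between normed spaces is
\[
\err(T)=\sup_{\norm{a}\leq 1}\bigl|\,\norm{Ta}-\norm{a}\,\bigr|.
\]

\begin{definition}
Let $k\in\N$ and $1\leq q<\infty$. A \emph{$k$-chart with exponent $q$} is a
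linear map $T:\ell^q_n\to X$, for some $n$, such that $\err(T)<2^{-k}$ and
$\dist(v_j,\ran T)<2^{-k}$ for all $j\leq k$.
\end{definition}

A $k$-chart is also a $k'$-chart for $k'\leq k$, so we may pass to subsequences
freely.

\begin{theorem}\label{thm:charts}
Let $1\leq p<\infty$.
\begin{enumerate}
\item If $X$ is an $L^p$ space, then for every $k$ it has a $k$-chart with
exponent $p$.
\item If for every $k$ it has a $k$-chart with exponent $p_k$, and $p_k\to p$,
then $X$ is an $L^p$ space.
\end{enumerate}
\end{theorem}

We prove (2) by exhibiting $X$ as the set on which two isometries agree.

\begin{lemma}\label{lm:equalizer}
Let $S,T:L^p(\mu)\to L^p(\nu)$ be isometries. If $K=\ker(S-T)$ is separable, then
it is an $L^p$ space.
\end{lemma}

\begin{proof}
Closed subspaces of Hilbert spaces are Hilbert spaces, so assume $p\neq2$.

We first arrange that $\Ind\in K$. Let $(f_j)$ be dense in the unit ball of $K$,
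and let $\Omega$ be the union of the supports of the $f_j$. This set is
$\sigma$-finite, and every member of $K$ vanishes off it. For $0<t<1/2$, put
$e_t=\sum_j t^jf_j\in K$. Since $\sum_j2^{-j}|f_j|\in L^p(\mu)$, for almost every
$\omega\in\Omega$ the function $t\mapsto e_t(\omega)$ is a nonzero convergent
power series, and so has only countably many zeros. By Fubini's theorem, some
$e=e_t$ is nonzero almost everywhere on $\Omega$. Multiplication by $e$ is an
isometry from $L^p(|e|^p\,d\mu)$ onto a subspace that includes $K$. Composing
with it, we may assume that $\mu$ is finite and $\Ind\in K$. Multiplying $S$ and
$T$ by the same unimodular function, we may also assume that $S\Ind=T\Ind\geq0$.

For measurable $A$, the functions $S\Ind_A$ and $S\Ind_{A^c}$ are disjoint by
Lemma~\ref{lm:lamperti}, and their sum is nonnegative. So $S$ sends indicators of
disjoint sets to disjoint nonnegative functions. Hence $S|f|=|Sf|$ and
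$S\bar f=\overline{Sf}$, first for simple $f$ and then for all $f$. The same
holds for $T$. Thus $K$ is closed under modulus and conjugation.

It follows that $\Sigma=\{A:\Ind_A\in K\}$ is a $\sigma$-algebra and that
$L^p(\mu|_\Sigma)\subseteq K$. Conversely, if $f\in K$ is real and $c\in\R$, then
$\Ind_{\{f>c\}}=\lim_n\min(\Ind,n(f-c)^+)\in K$. So $K=L^p(\mu|_\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:charts}]
(1) Approximate $v_0,\ldots,v_k$ by simple functions. These lie in the span of
finitely many disjoint indicators, which is an isometric copy of some $\ell^p_n$.

(2) Let $T_k:E_k\to X$ be the charts, and let $Y$ be the ultraproduct of the
$E_k$. By Lemma~\ref{lm:ultra}, both $Y$ and $Y^\U$ are $L^p$ spaces.

The vectors $x$ with $\dist(x,\ran T_k)\to0$ form a closed subspace containing
every $v_j$. So for each $x\in X$ there are $x_k\in E_k$ with $T_kx_k\to x$.
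Since $\err(T_k)\to0$, the formula $Jx=[x_k]$ gives a well-defined isometry
$J:X\to Y$. For the same reason,
\[
T[y_k]=[JT_ky_k]
\]
defines an isometry $T:Y\to Y^\U$. Let $S:Y\to Y^\U$ send $y$ to the class of the
constant sequence $(y,y,\ldots)$. For $y=[y_k]$ we have
\[
\norm{Ty-Sy}=\lim\nolimits_\U\norm{JT_ky_k-y}.
\]
If this is zero, then $y$ belongs to the closed subspace $J(X)$. Conversely, if
$y=Jx$, then taking $y_k=x_k$ shows that it is zero. So $J(X)=\ker(S-T)$, and
Lemma~\ref{lm:equalizer} applies.
\end{proof}

\subsection{The complexity of finding a chart}

\begin{lemma}\label{lm:sigma1}
The following statements are $\Sigma^0_1$ in a code of $X$, uniformly in $k$,
$n$, and the rational open interval $I$.
\begin{enumerate}
\item $X$ has a $k$-chart with exponent in $I$.
\item Some linear map $\ell^\infty_n\to X$ has error less than $2^{-k}$.
\end{enumerate}
In fact, each holds exactly when the diagram includes a member of a c.e.\ family
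of finite sets, which we call certificates.
\end{lemma}

\begin{proof}
A witness to (1) consists of an exponent $q$, the vectors $Te_1,\ldots,Te_n$, and
tuples $a_0,\ldots,a_k\in\F^n$ with $\norm{v_j-Ta_j}<2^{-k}$. All the
requirements are strict inequalities between continuous functions of these data,
so it suffices to search through rational data. For such data, $\err(T)$ can be
computed to any precision from finitely many entries of the diagram, by
maximizing over a finite net. Upper bounds on the $\norm{Te_i}$ tell us how fine
the net must be. The same argument proves (2).
\end{proof}

\section{Index sets for a known exponent}\label{sec:fixed}

\begin{proof}[Proof of Main Theorem~\ref{main:fixed}]
Compute rational open intervals $I_k\ni p$ whose lengths tend to $0$. By
Theorem~\ref{thm:charts}, $X$ is an $L^p$ space if and only if for every $k$ it
has a $k$-chart with exponent in $I_k$. This is $\Pi^0_2$ by
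Lemma~\ref{lm:sigma1}, and so is being a code. For hardness, stall a computable
code of $\ell^p$.
\end{proof}

\section{The index set of all Lebesgue spaces}\label{sec:all}

Put $\kappa=3$ if $\F=\R$, and $\kappa=2$ if $\F=\C$. For $n<\kappa$ the spaces
$\ell^1_n$ and $\ell^\infty_n$ are isometrically isomorphic; for $\R^2$ use
$(a,b)\mapsto(a+b,a-b)$. Say that $X$ \emph{almost contains $\ell^\infty_\kappa$}
if there are linear maps $\ell^\infty_\kappa\to X$ of arbitrarily small error.
Main Theorem~\ref{main:all} will be read off from the following characterization.

\begin{theorem}\label{thm:char}
$X$ is a Lebesgue space if and only if it has a $k$-chart for every $k$ and does
not almost contain $\ell^\infty_\kappa$.
\end{theorem}

One more lemma is needed.

\begin{lemma}\label{lm:cube}
No $L^p$ space almost contains $\ell^\infty_\kappa$.
\end{lemma}

\begin{proof}
Otherwise its ultrapower, which is an $L^p$ space, contains $\ell^\infty_\kappa$
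isometrically. Let $f_1,\ldots,f_\kappa$ be the images of the standard basis.
Suppose that $\norm{f_1\pm g}=1$. In the pointwise inequality
\[
|f_1+g|^p+|f_1-g|^p\geq2\left(\frac{|f_1+g|+|f_1-g|}{2}\right)^p\geq2|f_1|^p,
\]
both ends have integral $2$. So equality holds almost everywhere, which forces
$g(\omega)$ to lie on the segment from $-f_1(\omega)$ to $f_1(\omega)$.

If $\F=\C$, take $g=f_2$ and $g=if_2$ to get $f_2=0$. If $\F=\R$, take
$g=f_2\pm f_3$ to get $|f_2|+|f_3|\leq|f_1|$, whence
$2=\norm{f_2}^p+\norm{f_3}^p\leq1$. Both conclusions are absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Necessity follows from Theorem~\ref{thm:charts}(1) and Lemma~\ref{lm:cube}. For
sufficiency, take $k$-charts $T_k:\ell^{p_k}_{n_k}\to X$. Passing to a
subsequence, assume that $p_k\to p\in[1,\infty]$ and that $n=\min(n_k,\kappa)$ is
constant. If $p<\infty$, apply Theorem~\ref{thm:charts}(2).

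Suppose $p=\infty$. Restrict $T_k$ to the first $n$ coordinates, and regard the
restriction as a map on $\ell^\infty_n$. The errors of these maps tend to $0$,
because $\norm{a}_\infty\leq\norm{a}_{p_k}\leq\kappa^{1/p_k}\norm{a}_\infty$ on
$\F^n$. By hypothesis, then, $n<\kappa$. So $n_k=n$, and the restriction has not
changed the range. Identifying $\ell^\infty_n$ with $\ell^1_n$, we obtain
$k$-charts with exponent $1$ for every $k$. Thus $X$ is an $L^1$ space by
Theorem~\ref{thm:charts}(2).
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:all}]
By Lemma~\ref{lm:sigma1}, being a code of a space with a $k$-chart for every $k$
is $\Pi^0_2$, and not almost containing $\ell^\infty_\kappa$ is $\Sigma^0_2$.
Apply Theorem~\ref{thm:char}.
\end{proof}

We add that this bound cannot be improved. The construction rests on the familiar
fact that every finite-dimensional space embeds almost isometrically in some
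$\ell^\infty_m$. It is in the spirit of the category arguments of
\cite{CDDK1,CDDK2}.

\begin{proposition}\label{prop:sharp}
The set of codes of Lebesgue spaces is $d$-$\Sigma^0_2$-complete.
\end{proposition}

\begin{proof}
By a \emph{model} we mean a presentation of $\ell^q$, with $q$ a positive
integer, that lists finitely many finitely supported rational sequences and then
the standard basis. Any finite part $\Delta$ of any diagram is included in the
diagrams of models with arbitrarily large $q$. To see this, take norming
functionals for the $m$ vectors mentioned in $\Delta$. Together they give a linear
map into $\ell^\infty_m$ that preserves the norms of those vectors. The intervals
in $\Delta$ are open, so we may replace the images of the relevant $v_j$ by nearby
rational sequences, and replace $\infty$ by any sufficiently large $q$.

Given an enumeration of a set $W$, we maintain a current model and a growing
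finite part $\Delta$ of its diagram. If a new element enters $W$ at stage $s$,
search for a model whose diagram includes both $\Delta$ and a certificate that
some map from $\ell^\infty_\kappa$ has error less than $2^{-s}$. The search
succeeds by the previous paragraph. Make this model current and add the
certificate to $\Delta$. At every stage $s$, also use the current model to attach
to each of the first $s$ rational vectors an interval of length less than
$2^{-s}$ whose closure lies in all intervals attached to that vector before.

The norms of the current models converge effectively, so we obtain a code of a
presentation whose diagram includes every $\Delta$. If $W$ is finite, this is the
last model. If $W$ is infinite, the space almost contains $\ell^\infty_\kappa$
and is not a Lebesgue space. Any $\Sigma^0_2$ statement can be put in the form
``$W$ is finite'', and stalling supplies the $\Pi^0_2$ conjunct.
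\end{proof}

\section{The isometric isomorphism problem}\label{sec:isom}

In this section we prove Main Theorem~\ref{main:isom}. Fix a computable $p\neq2$.
A set is $3$-$\Sigma^0_3$ if it has the form $(Q_0\setminus Q_1)\cup Q_2$ for
$\Sigma^0_3$ sets $Q_0\supseteq Q_1\supseteq Q_2$, and it is co-$3$-$\Sigma^0_3$
if its complement has that form.

Like \cite{BMM}, we use the classical classification \cite{CM}: a separable $L^p$
space is isometrically isomorphic to exactly one of the spaces $\ell^p_m$ and
$\ell^p_m\oplus_pL^p[0,1]$, where $0\leq m\leq\omega$ and $\ell^p_\omega=\ell^p$.
So the invariants are the number of atoms and whether the space is purely atomic.
Let $X=L^p(\mu)$ be one of these spaces, and let $\A$ consist of $0$ and the
vectors supported on a single atom. The next lemma detects atoms directly from
the norm.

\begin{lemma}\label{lm:atoms}
The statement that the open ball $B(c;\rho)$ meets $\A$ is $\Sigma^0_2$ in a code
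of $X$, uniformly in the rational vector $c$ and the rational $\rho>0$.
\end{lemma}

\begin{proof}
Put $s(x)=\sup_A\min(\norm{x\Ind_A},\norm{x\Ind_{A^c}})$, where $A$ ranges over
the measurable sets. We claim that
\begin{equation}\label{eq:dist}
s(x)\leq\dist(x,\A)\leq3s(x).
\end{equation}
The first inequality holds because $s$ is $1$-Lipschitz and vanishes on $\A$. For
the second, we may assume $\norm{x}>3s(x)$. Call $A$ \emph{small} if
$\norm{x\Ind_A}\leq s(x)$. Every set is small or has small complement, and three
small sets cannot cover the measure space. So the small sets are closed under
finite unions, and hence under countable unions. Choose a small $A$ that maximizes
$\norm{x\Ind_A}$. If $A^c$ is split into two pieces, then one of them is small,
and $x$ vanishes on that piece by maximality. So $x\Ind_{A^c}\in\A$, and this
vector is within $s(x)$ of $x$.

For a rational vector $x$ and rational $r>0$, let $\sigma(x,r)$ be the
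$\Sigma^0_2$ statement that, for some $k$, no rational vector $u$ satisfies
\[
r<\norm{u}<\norm{x}+1,\qquad r<\norm{x-u},\qquad |D(u,x-u)|<2^{-k}.
\]
If $s(x)>r$, then rational vectors near a suitable $x\Ind_A$ refute
$\sigma(x,r)$. Conversely, suppose that $\sigma(x,r)$ fails, with witnesses
$u_k$, and put $w_k=x-u_k$. Then $D([u_k],[w_k])=0$ in $X^\U$, so
$\lim_\U\norm{\,|u_k|\wedge|w_k|\,}=0$ by Lemmas~\ref{lm:lamperti}
and~\ref{lm:ultra}. For $A_k=\{|u_k|\geq|w_k|\}$ we have
\[
|x\Ind_{A_k}-u_k|=|x\Ind_{A_k^c}-w_k|=|u_k|\wedge|w_k|,
\]
and therefore $s(x)\geq r$.

Thus $s(x)<r$ implies $\sigma(x,r)$, which implies $s(x)\leq r$. By
\eqref{eq:dist}, $B(c;\rho)$ meets $\A$ if and only if there are rational $x$ and
$r$ with $\sigma(x,r)$ and $\norm{x-c}+3r<\rho$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:isom}]
There are at least $m\geq1$ atoms exactly when $\A$ contains $m$ independent
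vectors. This happens exactly when there are rational balls
$B(c_1;\rho),\ldots,B(c_m;\rho)$ that meet $\A$ and satisfy
$\min_{\norm{a}_1=1}\norm{\sum_ia_ic_i}>\rho$. That condition is $\Sigma^0_2$ by
Lemma~\ref{lm:atoms}, so having equally many atoms is $\Pi^0_3$. The space is
purely atomic exactly when, for all $j$ and $k$, there are finitely many rational
balls $B(c_i;\rho_i)$ that meet $\A$ and satisfy
$\norm{v_j-\sum_ic_i}+\sum_i\rho_i<2^{-k}$. This too is $\Pi^0_3$.

Given two candidate codes, let $M$ say that one of them does not code an $L^p$
space or that the numbers of atoms differ. Let $E_i$ say that the $i$-th space is
not purely atomic. These statements are $\Sigma^0_3$. The complement of our set is
$(Q_0\setminus Q_1)\cup Q_2$, where
\[
Q_0=M\vee E_0\vee E_1,\qquad Q_1=M\vee(E_0\wedge E_1),\qquad Q_2=M.
\]

For hardness we combine three spaces as in \cite{BMM}, but we build them
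directly. Write a $\Sigma^0_3$ statement $Q$ as ``some $W_n$ is infinite'', where
$W_0\subseteq W_1\subseteq\cdots$ are uniformly enumerable from the input. Let
$Y_n\subseteq L^p[0,1]$ be the closed span of the indicators of the dyadic
intervals of lengths $2^{-j}$, $j\leq|W_n|$. We can compute a code of the
$\ell^p$-sum $X_Q$ of the $Y_n$. If $Q$ holds, then $X_Q$ has finitely many atoms
and is not purely atomic. Otherwise $X_Q$ is a copy of $\ell^p$.

Given $\Sigma^0_3$ statements $Q_2\Rightarrow Q_1\Rightarrow Q_0$, form
\[
X_{Q_0}\oplus_pX_{Q_0}\oplus_pX_{Q_2}
\qquad\text{and}\qquad
X_{Q_1}\oplus_pX_{Q_1}\oplus_pX_{Q_2}\oplus_p\F.
\]
If $Q_2$ holds, their numbers of atoms are finite and of opposite parity. If
$Q_2$ fails, both have infinitely many atoms, the first is purely atomic exactly
when $Q_0$ fails, and the second exactly when $Q_1$ fails. So the two spaces fail
to be isometrically isomorphic precisely when $(Q_0\wedge\neg Q_1)\vee Q_2$.
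\end{proof}

\section{Conclusion}

Lebesgue spaces can be recognized from finite-dimensional approximations that
need not be nested and need not share an exponent. This removes disintegrations
and the recovery of the exponent from the analysis, and it gives the exact
complexity of the index set. The price is that our argument shows only that an
isometry with some $L^p(\mu)$ exists. To compute such isometries, one still needs
effective methods such as those of \cite{CMS}.

\begin{thebibliography}{99}

\bibitem{BMM}
T.~A. Brown, T.~H. McNicholl, and A.~G. Melnikov, \emph{On the complexity of
classifying Lebesgue spaces}, arXiv:1906.12209.

\bibitem{CM}
P.~Cembranos and J.~Mendoza, \emph{Banach spaces of vector-valued functions},
Lecture Notes in Mathematics, vol.~1676, Springer, 1997.

\bibitem{CMS}
J.~Clanin, T.~H. McNicholl, and D.~M. Stull, \emph{Analytic computable structure
theory and $L^p$ spaces}, Fund. Math. \textbf{244} (2019), 255--285.

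\bibitem{CDDK1}
M.~C\'uth, M.~Dole\v{z}al, M.~Doucha, and O.~Kurka, \emph{Polish spaces of Banach
spaces}, Forum Math. Sigma \textbf{10} (2022).

\bibitem{CDDK2}
M.~C\'uth, M.~Dole\v{z}al, M.~Doucha, and O.~Kurka, \emph{Polish spaces of Banach
spaces. Complexity of isometry and isomorphism classes}, arXiv:2204.06834.

\bibitem{DK}
D.~Dacunha-Castelle and J.-L. Krivine, \emph{Applications des ultraproduits \`a
l'\'etude des espaces et des alg\`ebres de Banach}, Studia Math. \textbf{41}
(1972), 315--334.

\bibitem{GK}
S.~S. Goncharov and J.~F. Knight, \emph{Computable structure and non-structure
theorems}, Algebra and Logic \textbf{41} (2002), 351--373.

\bibitem{Lam}
J.~Lamperti, \emph{On the isometries of certain function-spaces}, Pacific J.
Math. \textbf{8} (1958), 459--466.

\bibitem{LP}
J.~Lindenstrauss and A.~Pe{\l}czy\'nski, \emph{Absolutely summing operators in
$\mathcal{L}_p$-spaces and their applications}, Studia Math. \textbf{29} (1968),
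275--326.

\bibitem{LT}
J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces II: Function
spaces}, Springer, 1979.

\bibitem{McN}
T.~H. McNicholl, \emph{Computing the exponent of a Lebesgue space},
arXiv:1912.13087.

\bibitem{Ray}
Y.~Raynaud, \emph{New axiomatizable classes of Banach spaces via
disjointness-preserving isometries}, arXiv:1603.07510.

\bibitem{XZ}
R.~Xie and X.~Zhao, \emph{Computable presentations of separable Lebesgue spaces},
arXiv:2610.30565.

\end{thebibliography}

\end{document}
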